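\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{corollary}[Theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Per}{\operatorname{Per}}

\title{Intrinsic ergodicity of bounded density shifts\\ by random switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of the criterion of Garc\'ia-Ramos, Pavlov and
Reyes for a bounded density shift to have a unique measure of maximal entropy,
including the equidistribution of periodic points. Uniqueness comes from one
entropy inequality, obtained by randomly exchanging segments of two independent
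points.
\end{abstract}

\section{Introduction}

Measures of maximal entropy describe the equilibrium behavior of a dynamical
system. A subshift always has at least one, and a basic problem is to decide
whether several can coexist. When they cannot, the subshift is called
intrinsically ergodic.

We consider this problem for Stanley's bounded density shifts \cite{stanley}.
Such a shift $X_f$ consists of the sequences of nonnegative integers in which
any $n$ consecutive letters add up to at most $f(n)$. The density of an
invariant measure, meaning the average value of a letter, is then at most the
limiting gradient $\alpha_f=\lim f(n)/n$.

Garc\'ia-Ramos, Pavlov and Reyes \cite[Theorem 3.5]{GPR} proved that if every
measure of maximal entropy has density strictly below $\alpha_f$, then there is
only one, and periodic points equidistribute to it. They decompose the
language, establish an entropy gap for the bad words by Misiurewicz's
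construction, and apply the theorem of Climenhaga and Thompson \cite{CT}. That
theorem rests in turn on uniform bounds for word counts, Gibbs estimates for a
constructed measure, and a proof that this measure is ergodic.

Here we prove the same statement (Theorem~\ref{thm:main}) without any of these
steps, using only textbook facts. We also reprove its main application,
\cite[Theorem 1.1]{GPR}, in the following slightly stronger form.

\begin{Theorem}\label{thm:intro}
A bounded density shift $X_f\subset\{0,\dots,m\}^{\Z}$ is intrinsically ergodic
whenever $\alpha_f>m/2$, and in particular whenever
$\alpha_f>\sum_{i=1}^m\frac{i}{i+1}$.
\end{Theorem}

The idea is the following. A typical point of an ergodic measure of density
below $\alpha_f$ has many places where it can be cut and glued to another such
point, at the price of erasing a bounded number of letters. Given two distinct
ergodic measures of maximal entropy, we sample a point from each and, at widely
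spaced common cuts, switch the two points with a small probability $p$. The
switches can essentially be read off from the result, because the two measures
look different. They add entropy of order $p\log(1/p)$, while the erasures cost
only $O(p)$, and this is impossible.

Gaining entropy by splicing two measures is an idea from the study of factor
maps on shifts of finite type. It was used by Petersen, Quas and Shin
\cite{PQS} and by Allahbakhshi and Quas \cite{AQ}, and we take the use of rare,
widely spaced switches from Allahbakhshi, Antonioli and Yoo \cite{AAY}. That
words with low-density prefixes and suffixes can be concatenated, and that
blocks of zeros help to produce such words, was observed in
\cite[Lemmas 3.2 and 3.4]{GPR}. Our Lemma~\ref{lem:glue} is a variant of that
observation, and our contribution is to notice that these two ideas suffice.

Earlier uniqueness results for bounded density shifts appear in
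\cite{CP,pavlov}. The general criterion in \cite{pavlov} also glues only words
that are typical for measures of maximal entropy. However, it assumes a bound
$|\Lang_n(X)|\le Ce^{nh_{top}(X)}$, which we do not need.

\section{Definitions and preliminary results}

\subsection{Subshifts}

Let $\A=\{0,\dots,m\}$ and let $\sigma$ be the shift on $\A^{\Z}$, given by
$(\sigma x)_r=x_{r+1}$. A \emph{subshift} is a nonempty closed set
$X\subset\A^{\Z}$ with $\sigma X=X$. Intervals of coordinates consist of
integers, and $x_I$ is the restriction of $x$ to the interval $I$. We put
$\Lang_n(X)=\{x_{[0,n)}:x\in X\}$. For $W\subset\A^n$ we write
$[W]=\{x\in X:x_{[0,n)}\in W\}$, and $[w]=[\{w\}]$ is the \emph{cylinder} of a
word $w$. As in \cite{GPR}, $\Per(n)$ is the set of $x\in X$ with $\sigma^kx=x$
for some $1\le k\le n$.

\subsection{Measures of maximal entropy}

We write $H(\cdot)$ and $H(\cdot\mid\cdot)$ for Shannon entropy and conditional
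entropy. We freely use the chain rule, subadditivity, the fact that
conditioning does not increase entropy, and the bound $\log k$ for a random
variable with $k$ values. The entropy of a coin with bias $p$ is
$\eta(p)=-p\log p-(1-p)\log(1-p)$. This function increases on $[0,1/2]$, and as
$p\to0$ we have $\eta(p)\to0$ and $\eta(p)/p\to\infty$.

For an invariant Borel probability measure $\mu$ on $X$, let $H_n(\mu)$ be the
entropy of $x_{[0,n)}$ when $x$ has law $\mu$. The \emph{entropy} $h_\mu(X)$
and the \emph{topological entropy} $h_{top}(X)$ are given by
\begin{equation}\label{eq:entropy}
\frac1nH_n(\mu)\searrow h_\mu(X),\qquad
\frac1n\log|\Lang_n(X)|\to h_{top}(X),
\end{equation}
where the first sequence is nonincreasing \cite[Theorem 4.10]{Walters}. Clearly
$h_\mu(X)\le h_{top}(X)$, and $\mu$ is a \emph{measure of maximal entropy} when
equality holds. Besides Birkhoff's ergodic theorem, we use three classical
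results.

\begin{Theorem}[{\cite[Theorems 6.10, 8.2, 8.4 and 8.7]{Walters}}]
\label{thm:ergodic}
Every subshift has a measure of maximal entropy, and almost every ergodic
component of such a measure has maximal entropy. Distinct ergodic measures are
mutually singular.
\end{Theorem}

\begin{Theorem}[Shannon--McMillan, see {\cite[Section 6.2]{Petersen}}]
\label{thm:SM}
If $\mu$ is ergodic and $W_n\subset\A^n$ satisfies $\mu([W_n])\ge1/2$ for all
large $n$, then $\liminf_n\frac1n\log|W_n|\ge h_\mu(X)$.
\end{Theorem}

The last one is needed only for Corollary~\ref{cor:half}.

\begin{Theorem}[Azuma--Hoeffding \cite{Azuma}]\label{thm:azuma}
If $Y_1,\dots,Y_n$ are martingale differences with $|Y_k|\le b$, then
$\mathbb{P}(\sum_kY_k\ge\varepsilon n)\le e^{-\varepsilon^2n/(2b^2)}$ for every
$\varepsilon>0$.
\end{Theorem}

\subsection{Bounded density shifts}

Let $f:\mathbb{N}_0\to[0,\infty)$ be nondecreasing and subadditive, with
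$f(0)=0$. Its \emph{bounded density shift} is
\[
X_f=\Big\{x\in\mathbb{N}_0^{\Z}:\ \sum_{r\in J}x_r\le f(|J|)
\text{ for every finite interval }J\Big\},
\]
and its \emph{limiting gradient} is $\alpha_f=\lim_nf(n)/n$. By Fekete's lemma,
$f(n)\ge\alpha_fn$ for every $n$. The shift $X_f$ is \emph{hereditary}:
lowering letters of a point of $X_f$ gives a point of $X_f$.

We fix $m$ with $X_f\subset\{0,\dots,m\}^{\Z}$, for instance
$m=\lfloor f(1)\rfloor$. If $m=0$ then $X_f$ is a single point and all our
statements are trivial, so we assume $m\ge1$. The \emph{density} of an
invariant measure $\mu$ on $X_f$ is
\[
d(\mu)=\int x_0\,d\mu(x)=\sum_{i=0}^m i\,\mu([i]).
\]

\section{Intrinsic ergodicity}

Throughout this section $X_f$ is a bounded density shift and $h=h_{top}(X_f)$.

\begin{definition}
Let $M\in\mathbb{N}$. An integer $i$ is an \emph{$M$-cut} of $x\in X_f$ if
\[
\sum_{r\in[i-k,i)}x_r\le\alpha_fk\quad\text{and}\quad
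\sum_{r\in[i,i+k)}x_r\le\alpha_fk\qquad\text{for all }k>M.
\]
\end{definition}

Let $C_M$ be the set of points with an $M$-cut at $0$. Birkhoff's theorem,
applied to $\sigma$ and $\sigma^{-1}$, gives
\begin{equation}\label{eq:cuts}
\lim_{M\to\infty}\mu(C_M)=1\quad\text{for every ergodic $\mu$ with }
d(\mu)<\alpha_f.
\end{equation}

A set $S\subset\Z$ divides $\Z$ into \emph{pieces} $\{r\in\Z:i\le r<j\}$, whose
\emph{ends} $i<j$ are consecutive elements of $S\cup\{\pm\infty\}$.

\begin{Lemma}\label{lem:glue}
Let $S\subset\Z$ and let $z\in\A^{\Z}$ vanish on $[i-M,i+M)$ for every
$i\in S$. Suppose that for each piece $I$ there is $x\in X_f$ such that
$z\le x$ on $I$ and the finite ends of $I$ are $M$-cuts of $x$. Then
$z\in X_f$.
\end{Lemma}

\begin{proof}
Let $J$ be a finite interval. If $J$ lies in one piece, then
$\sum_{r\in J}z_r\le f(|J|)$ by comparison with the corresponding $x$.
Otherwise, each nonempty intersection of $J$ with a piece has the form
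$[i-k,i)$ or $[i,i+k)$, where $i\in S$ is an end of that piece. The sum of $z$
over this intersection is $0$ if $k\le M$, and at most $\alpha_fk$ if $k>M$.
Adding these bounds gives $\sum_{r\in J}z_r\le\alpha_f|J|\le f(|J|)$.
\end{proof}

The next proposition is the switching argument. It holds for every bounded
density shift.

\begin{Proposition}\label{prop:switch}
At most one ergodic measure of maximal entropy on $X_f$ has density less than
$\alpha_f$.
\end{Proposition}

\begin{proof}
Suppose that $\mu\ne\nu$ are two such measures. By \eqref{eq:cuts}, fix $M$
with $q=\mu(C_M)\nu(C_M)>0$, and put $c=4M\log(m+1)$. Choose $0<p<1$ with
$\eta(p)>cp$, and then $0<\delta<1/2$ with
\begin{equation}\label{eq:choice}
q\,\eta(p)>\eta(\delta)+cpq.
\end{equation}
Since $\mu$ and $\nu$ are invariant and mutually singular, approximation by
cylinders gives $\ell\ge1$ and $D\subset\A^\ell$ with
$\mu([D])\ge1-\delta/2$ and $\nu([D])\le\delta/2$. Put $N=\ell+2M$.

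Let $n\ge1$, and let $x$ and $y$ be independent points with laws $\mu$ and
$\nu$. Each of $0,N,\dots,(n-1)N$ is an $M$-cut of both $x$ and $y$ with
probability $q$. Given $x$ and $y$, select each of these common cuts
independently with probability $p$, and let $S$ be the selected set. Then
\[
\mathbb{E}|S|=npq\qquad\text{and}\qquad H(S\mid x,y)=nq\,\eta(p).
\]
We switch the two points at each element of $S$ and erase the nearby letters:
\[
(x'_r,y'_r)=
\begin{cases}
(0,0)&\text{if $r\in[i-M,i+M)$ for some $i\in S$,}\\
(x_r,y_r)&\text{otherwise, if $|S\cap(-\infty,r]|$ is even,}\\
(y_r,x_r)&\text{otherwise, if $|S\cap(-\infty,r]|$ is odd.}
\end{cases}
\]
By Lemma~\ref{lem:glue}, $x',y'\in X_f$. Let $Z$ and $Z'$ be the restrictions
of $(x,y)$ and $(x',y')$ to $[0,nN)$. Independence and \eqref{eq:entropy} give
$H(Z)\ge2nNh$, and $H(S\mid Z)\ge H(S\mid x,y)$. Hence, by the chain rule,
\begin{equation}\label{eq:key}
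2nNh+nq\,\eta(p)\le H(Z,S)\le H(Z')+H(S\mid Z')+H(Z\mid S,Z').
\end{equation}
We bound the three terms on the right.

\begin{enumerate}
\item Since $x',y'\in X_f$, we have $H(Z')\le2\log|\Lang_{nN}(X_f)|$.

\item For $0\le j<n$, let $t_j\in\{0,1\}$ be the parity of $|S\cap[0,jN]|$.
These parities determine $S$. On the interval $K_j=[jN+M,(j+1)N-M)$, of length
$\ell$, the point $x'$ agrees with $x$ if $t_j=0$ and with $y$ if $t_j=1$.
Guess that $t_j=0$ if $x'_{K_j}\in D$, and that $t_j=1$ otherwise. The guess is
right whenever $x_{K_j}\in D$ and $y_{K_j}\notin D$, so it is wrong with
probability at most $\delta$. The set $S$ is determined by $Z'$ and the $n$
indicators of a wrong guess, so $H(S\mid Z')\le n\,\eta(\delta)$.

\item Given $S$ and $Z'$, we can undo the switches and recover all of $Z$
except for at most $4M|S|$ erased letters. Thus
$H(Z\mid S,Z')\le c\,\mathbb{E}|S|=cnpq$.
\end{enumerate}

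Insert these bounds in \eqref{eq:key}, divide by $n$, and let $n\to\infty$. The
term $2Nh$ cancels, leaving $q\,\eta(p)\le\eta(\delta)+cpq$. This contradicts
\eqref{eq:choice}.
\end{proof}

\begin{Theorem}[Garc\'ia-Ramos, Pavlov and Reyes \cite{GPR}]\label{thm:main}
Suppose that $d(\mu)<\alpha_f$ for every measure of maximal entropy $\mu$ on
$X_f$. Then $X_f$ has exactly one measure of maximal entropy, and it is the
weak* limit of
\[
\mu_n=\frac1{|\Per(n)|}\sum_{x\in\Per(n)}\delta_x.
\]
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:ergodic} and Proposition~\ref{prop:switch}, there is exactly
one measure of maximal entropy $\mu$, and it is ergodic.

By \eqref{eq:cuts}, fix $M$ with $\mu(C_M)\ge3/4$. For $n>2M$ let
\[
W_n=\{x_{[0,n)}:x\in C_M\cap\sigma^{-n}C_M\},
\]
so that $\mu([W_n])\ge1/2$. Take a word of $W_n$, replace its first $M$ and last
$M$ letters by zeros, and repeat it periodically. By Lemma~\ref{lem:glue} with
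$S=n\Z$, the result lies in $X_f$, and hence in $\Per(n)$. This map is at most
$(m+1)^{2M}$-to-one, so Theorem~\ref{thm:SM} gives
$\liminf_n\frac1n\log|\Per(n)|\ge h$.

A cylinder of length $n$ contains at most $n$ points of $\Per(n)$, at most one
for each period. Therefore $H_n(\mu_n)\ge\log(|\Per(n)|/n)$. As $\mu_n$ is
invariant, the monotonicity in \eqref{eq:entropy} yields, for every fixed $k$,
\[
\liminf_{n\to\infty}\frac1kH_k(\mu_n)\ge
\liminf_{n\to\infty}\frac1nH_n(\mu_n)\ge h.
\]
Since $H_k$ is weak* continuous, every limit point $\nu$ of $(\mu_n)$ is an
invariant measure with $\frac1kH_k(\nu)\ge h$ for all $k$. So $\nu$ has maximal
entropy and equals $\mu$. By compactness, $\mu_n\to\mu$.
\end{proof}

Finally, we check the hypothesis when $\alpha_f$ is large. Since
$\frac{i}{i+1}\ge\frac12$ for $i\ge1$, the following contains
Theorem~\ref{thm:intro} and \cite[Corollary 3.6]{GPR}.

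\begin{corollary}\label{cor:half}
Every measure of maximal entropy $\mu$ on $X_f$ has $d(\mu)\le m/2$.
Consequently, the conclusions of Theorem~\ref{thm:main} hold whenever
$\alpha_f>m/2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ergodic} we may assume that $\mu$ is ergodic. Suppose that
$d(\mu)>m/2+\varepsilon$ with $\varepsilon>0$, and let $W_n$ be the set of words
in $\Lang_n(X_f)$ with sum at least $(m/2+\varepsilon)n$. Then
$\mu([W_n])\to1$ by Birkhoff's theorem.

Now let $w=w_1\dots w_n$ be uniformly distributed on $\Lang_n(X_f)$. Lowering
the $k$th letter from $a$ to $a-1$ is injective and keeps a word in the
language. So, given $w_1,\dots,w_{k-1}$, the probability that $w_k=a$ is
nonincreasing in $a\in\{0,\dots,m\}$, and hence
$\mathbb{E}(w_k\mid w_1,\dots,w_{k-1})\le m/2$. Theorem~\ref{thm:azuma},
applied to $Y_k=w_k-\mathbb{E}(w_k\mid w_1,\dots,w_{k-1})$, gives
\[
|W_n|\le e^{-\varepsilon^2n/(2m^2)}\,|\Lang_n(X_f)|.
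\]
This contradicts Theorem~\ref{thm:SM}.
\end{proof}

\begin{remark}
The bound $d(\mu)\le m/2$ also follows from the inequalities
$\mu([i])\le\mu([i-1])$ of \cite[Corollary 4.6]{GP}, which are the input used
in \cite{GPR}. The proof above avoids relying on that result.
\end{remark}

It is conjectured in \cite{GPR} that all bounded density shifts are
intrinsically ergodic, and we do not settle this. Proposition~\ref{prop:switch}
shows that in any counterexample, all the ergodic measures of maximal entropy
except possibly one have density exactly $\alpha_f$.

\end{document}
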